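\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathbf{id}}
\DeclareMathOperator{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Rate of Escape of the Mixer Chain via Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the mixer chain on $\Z$, a random walker rearranges a line of tiles by
swapping the tile beneath it with a neighboring one. Yadin proved that after
$t$ steps the expected distance of this chain from its initial state is of
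order $t^{3/4}$.

We give a short proof, with explicit constants. Up to a bounded correction, the
displacement of each tile is a martingale. The upper bound comes from an exact
second moment, and the lower bound from stopping each martingale once.
\end{abstract}

\section{Introduction}

Suppose that each site $z \in \Z$ initially holds a tile marked $z$, and that a
``mixer'' stands at $0$. In each unit of time the mixer picks a direction by a
fair coin. A second fair coin decides whether it moves one site in that
direction, or stays put and swaps its tile with the next tile in that
direction. This is the \emph{mixer chain} on $\Z$, introduced by Yadin
\cite{Yadin} following a suggestion of Benjamini.

The chain is a random walk on a Cayley graph, and the main theorem of
\cite{Yadin} states that its expected distance from the origin at time $t$ is
comparable to $t^{3/4}$. Groups with an escape exponent strictly between $1/2$
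and $1$ had been found earlier by Erschler \cite{Erschler}. By now every
exponent in this range is known to occur (see \cite{AV,BZspeed}).

The only proof of Yadin's theorem that we know of is the original one. It
identifies the law of a tile's displacement given the number of visits of the
mixer to that tile. It then compares this number, through a coupling with an
auxiliary chain, to the local time of a simple random walk, and applies known
results on hitting times and local times. Here we prove the theorem
(Theorem~\ref{thm:main} below) without these steps. They are replaced by a
one-step computation, Lemma~\ref{lem:step}, and an application of optional
stopping, Lemma~\ref{lem:visits}.

From \cite{Yadin} we keep the general plan: compare the distance with the total
displacement of the tiles, count the visits to each tile, and use
Cauchy--Schwarz on the range of the mixer for the upper bound. Our martingales
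are the coordinates of a harmonic cocycle with values in $\ell^2(\Z)$.
Brieussel and Zheng \cite[Proposition~4.4]{BZ} constructed a cocycle of this
kind on the same group, to show that it fails Shalom's property
$H_{\mathrm{FD}}$, so the cocycle itself should not be regarded as new. Lee and
Peres \cite{LP} used the Hilbert norm of equivariant harmonic maps to prove
diffusive lower bounds on the rate of escape. The point of this note is that the
$\ell^1$ norm of the cocycle is easy to estimate and has the right order,
$t^{3/4}$.

\subsection{Notation}

We write $\Sigma$ for the group of permutations $\sigma$ of $\Z$ whose support
$\supp(\sigma) = \set{z : \sigma(z) \neq z}$ is finite, $\id$ for its identity,
and $\langle x,y \rangle$ for the transposition of $x$ and $y$. With
$\phi_x(z) = x+z$, the group $\Z \ltimes \Sigma$ is the set $\Z \times \Sigma$
with the product
$$ (x,\sigma)(y,\tau) = (x+y, \ \phi_x \tau \phi_{-x} \sigma) . $$
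Intervals are intervals of integers, $x^+ = \max\set{x,0}$, and $\sgn(0)=0$.

The only results used without proof are three textbook facts (see e.g.\
\cite{Williams}) about a square-integrable martingale $\set{N_t}$ with
filtration $\set{\F_t}$.
\begin{itemize}
\item \emph{Optional stopping.} If $T \leq t$ is a stopping time, then
$\E[N_t \mid \F_T] = N_T$. In particular $\E|N_T| \leq \E|N_t|$.
\item \emph{Orthogonality of increments.} The process
$N_t^2 - \sum_{j<t} (N_{j+1}-N_j)^2$ is a martingale.
\item \emph{Doob's inequality.} $\E[\max_{j \leq t} N_j^2] \leq 4\E[N_t^2]$.
\end{itemize}

\subsection{Mixer Chain}

\begin{dfn}
The mixer chain on $\Z$ is the simple random walk, started at $(0,\id)$, on the
right Cayley graph of $\Z \ltimes \Sigma$ with the four generators $(u,\id)$
and $(0,\langle 0,u \rangle)$, $u = \pm 1$. The distance in this graph between
$\omega$ and $(0,\id)$ is denoted $D(\omega)$.
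\end{dfn}

In the state $(x,\sigma)$, the mixer stands at $x$ and tile $z$ lies at
$\sigma(z)$. A \emph{step in direction} $u = \pm 1$ is either a \emph{move},
leading to $(x+u,\sigma)$, or a \emph{swap}, leading to
$(x,\langle x,x+u \rangle \sigma)$. These four steps are the right
multiplications by the four generators.

\subsection{A Distance Bound}

The mixer can reach the origin by performing insertion sort.

\begin{prop} \label{prop:sort}
If the interval $[a,b]$ contains $0$, $x$ and $\supp(\sigma)$, then
$$ D(x,\sigma) \leq 3(b-a) + 3 \sum_z |\sigma(z)-z| . $$
\end{prop}

\begin{proof}
Let $\inv(\sigma)$ be the number of \emph{inversions}, that is, of pairs $z<w$
with $\sigma(w)<\sigma(z)$. Let the mixer walk to $a$, sweep from $a$ to $b$,
and walk to $0$. This takes at most $3(b-a)$ moves. At each site of the sweep it
makes a detour, which keeps the tiles swept so far in increasing order. If $k$
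of the earlier tiles have larger marks than the new one, it performs ``swap
left, move left'' $k$ times and then moves right $k$ times. The detour takes
$3k$ steps and removes $k$ inversions. The final state is $(0,\id)$, so
$D(x,\sigma) \leq 3(b-a) + 3\inv(\sigma)$.

It remains to show that $\inv(\sigma) \leq \sum_z |\sigma(z)-z|$, an inequality
due to Diaconis and Graham \cite{DG}. Every inversion satisfies
$z \leq \sigma(w) < \sigma(z)$ or $\sigma(w) < z < w$. For a given $z$, at most
$(\sigma(z)-z)^+$ values of $w$ satisfy the first condition. For a given $w$, at
most $(w-\sigma(w))^+$ values of $z$ satisfy the second. Summing gives the
inequality.
\end{proof}

\section{The Mixer Chain on $\Z$}

Let $\omega_t = (S_t,\sigma_t)$ be the mixer chain, let $\set{\F_t}$ be its
natural filtration, and put $D_t = D(\omega_t)$. The increments of $\set{S_t}$
are independent and equal $1,-1,0$ with probabilities $1/4,1/4,1/2$. So
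$\set{S_t}$ is a martingale and $\E[S_t^2] = t/2$.

\begin{thm}[Yadin] \label{thm:main}
For every integer $t \geq 0$,
$$ \tfrac18 \, t^{3/4} \leq \E[D_t] \leq 42 \, t^{3/4} . $$
\end{thm}

We deduce the theorem in Section~\ref{sec:proof} from
Proposition~\ref{prop:sort} and the next two lemmas.

\subsection{A Martingale for Each Tile}

For a state $\omega = (x,\sigma)$ and a tile $z$, set
\begin{equation} \label{eqn:M}
M(\omega,z) = 2(\sigma(z)-z) - \sgn(\sigma(z)-x) + \sgn(z) .
\end{equation}
This is twice the displacement of the tile, corrected according to the side of
the mixer on which it lies. The last term makes $M$ vanish at $(0,\id)$. Write
$$ M_t(z) = M(\omega_t,z) \qquad \textrm{and} \qquad
X_t = \sum_{z} |M_t(z)| . $$

\begin{lem} \label{lem:step}
A step in direction $u$ from $(x,\sigma)$ changes $M(\cdot,z)$ by the following
amounts.
$$ \begin{array}{c|ccc}
 & \sigma(z) = x & \sigma(z) = x+u & \textrm{otherwise} \\ \hline
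\textrm{move} & u & u & 0 \\
\textrm{swap} & u & -u & 0
\end{array} $$
Consequently, each $\set{M_t(z)}_{t \geq 0}$ is a martingale, and
$$ \sum_z \E[M_t(z)^2] = 2t , \qquad X_t \leq 2D_t . $$
\end{lem}

\begin{proof}
A move leaves all tiles in place. It changes $\sgn(\sigma(z)-x)$ from $0$ to
$-u$ for the tile at $x$, from $u$ to $0$ for the tile at $x+u$, and for no
other tile. This is the first row. A swap affects only the same two tiles. For
the tile at $x$ it adds $u$ to both the position and the sign, and for the tile
at $x+u$ it subtracts $u$ from both. This is the second row.

Each increment has conditional mean zero: for the tile at $x$ the two directions
cancel, and for a neighboring tile the move and the swap cancel. Moreover, every
step changes $M(\cdot,z)$ for exactly two tiles $z$, each by $\pm 1$. By
orthogonality of increments, this gives $\sum_z \E[M_t(z)^2] = 2t$. Applied along
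a shortest path from $(0,\id)$ to $\omega_t$, it gives $X_t \leq 2D_t$.
\end{proof}

\subsection{Visits to a Tile}

Let $V_t(z) = \#\set{0 \leq j < t : \sigma_j(z) = S_j}$ count the times before
$t$ at which the mixer stands on tile $z$.

\begin{lem} \label{lem:visits}
For all $t \geq 1$ and $z \in \Z$,
$$ \E[V_t(z)] \leq 4 t^{1/4} \, \E|M_t(z)| . $$
\end{lem}

\begin{proof}
Fix $z$ and omit it from the notation. Let $L = \lceil t^{1/4} \rceil$ and
$$ T = \min\set{ j \geq 0 \ : \ |M_j| = L \textrm{ or } j = t } . $$
We count the visits before and after $T$ separately.

By Lemma~\ref{lem:step}, $\set{M_j}$ has increments in $\set{-1,0,1}$, so
$|M_T| \leq L$. Also, each visit is followed by a nonzero increment. Hence
\begin{equation} \label{eqn:before}
\E[V_T] \leq \E \sum_{j<T} (M_{j+1}-M_j)^2 = \E[M_T^2] \leq L \E|M_T| .
\end{equation}

For the later visits, let $Y_j = \sigma_j(z) - S_j$ and
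$H_j = 2Y_j - \sgn(Y_j)$. By \eqref{eqn:M}, $H_j$ differs from $M_j - 2S_j$ by a
constant, so $\set{H_j}$ is a martingale. In one step $Y_j$ changes by at most
$1$, and therefore $H_j$ changes by at most $2$. If $Y_j \neq 0$, then $H_{j+1}$
is zero or has the sign of $H_j$. If $Y_j = 0$, then $H_j = 0$ and
$|H_{j+1}| = 1$. This gives the discrete Tanaka formula
$$ |H_{j+1}| - |H_j| = \sgn(H_j) (H_{j+1}-H_j) + \mathbf{1}\set{Y_j = 0} , $$
which shows that $|H_j| - V_j$ is a martingale. By orthogonality of increments,
$\E[(H_t-H_T)^2 \mid \F_T] \leq 4t \cdot \mathbf{1}\set{T<t}$. Optional stopping
and the conditional Cauchy--Schwarz inequality now give
\begin{equation} \label{eqn:after}
\E[V_t - V_T] = \E\big[ |H_t| - |H_T| \big] \leq \E|H_t - H_T|
\leq 2\sqrt{t} \, \Pr[T<t] \leq \frac{2\sqrt{t}}{L} \E|M_T| ,
\end{equation}
where the last inequality holds because $|M_T| = L$ when $T<t$.

To finish, add \eqref{eqn:before} and \eqref{eqn:after}, and use
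$t^{1/4} \leq L \leq 2t^{1/4}$ and $\E|M_T| \leq \E|M_t|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}
Since $D_0 = 0$, we may assume that $t \geq 1$.

The mixer always stands on exactly one tile, so $\sum_z V_t(z) = t$. Summing
Lemma~\ref{lem:visits} over $z$ and using Lemma~\ref{lem:step}, we obtain the
lower bound:
$$ t \leq 4 t^{1/4} \E[X_t] \leq 8 t^{1/4} \E[D_t] . $$

For the upper bound, let $R = 1 + \max_{j \leq t} |S_j|$ and $I = [-R,R]$. By
Doob's inequality, the number of sites in $I$ satisfies
$\E|I| \leq 3 + 2\sqrt{2t} \leq 6\sqrt{t}$. Up to time $t$, a tile $z \notin I$
is never under the mixer or next to it, so $\sigma_t(z) = z$ and $M_t(z) = 0$.
Two applications of Cauchy--Schwarz, together with Lemma~\ref{lem:step}, yield
$$ \E[X_t] \leq \E \sqrt{ |I| \sum\nolimits_z M_t(z)^2 }
\leq \sqrt{ 6\sqrt{t} \cdot 2t } \leq 4 t^{3/4} . $$
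By \eqref{eqn:M}, $|\sigma_t(z)-z| \leq \frac12 |M_t(z)| + 1$ for every
$z \in I$. Proposition~\ref{prop:sort}, applied to the interval $I$, therefore
gives $D_t \leq 6|I| + \frac32 X_t$. Thus
$$ \E[D_t] \leq 36 \sqrt{t} + 6 t^{3/4} \leq 42 \, t^{3/4} , $$
as required.
\end{proof}

\end{document}
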